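\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof.\ \ }}
{\quad$\blacksquare$\par\medskip}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\1}{{\bf 1}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\id}{{\rm id}}
\newcommand{\ie}{{\rm i}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\G}{{\rm G}}
\newcommand{\U}{{\rm U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}

\title{\textbf{Geometric realization of GNS representations\\
by orthogonal projections}}
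\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Belti\c t\u a and Ratiu that
realizes the GNS representation of a $C^*$-algebra $A$, restricted to the
unitary group, in sections of a vector bundle over $\U_A/\U_B$. The proof
needs neither Lie theory nor the construction of a Hilbert space from a
kernel, and it removes the hypothesis that there is a conditional
expectation onto $B$. The companion theorem on holomorphy of these sections
is shown to fail for $2\times2$ matrices. The exact condition under which it
holds is found, and a change of fiber is described that repairs it in all
cases.
\end{abstract}

\section{Introduction}

The Borel-Weil theorem places the irreducible representations of a compact
connected Lie group in spaces of sections of homogeneous bundles.
Belti\c t\u a and Ratiu~\cite{BR07} found a counterpart for operator
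algebras. Their data are unital $C^*$-algebras $B\subseteq A$, a state
$\varphi$ of $A$, and a conditional expectation onto $B$ that preserves
$\varphi$. Their main result, Theorem~5.4 in~\cite{BR07}, embeds the GNS
space $\Hc$ equivariantly into the sections of a Hermitian bundle over
$\U_A/\U_B$, and identifies the reproducing kernel of the image.

The argument in~\cite{BR07} builds the bundle from Tomiyama's theorem and the
quotient theorem for Banach-Lie groups. It then develops the correspondence
between kernels and Hilbert spaces of sections, following~\cite{BH98}, and
computes in the associated bundle. The most direct later treatment known to
us is that of Belti\c t\u a and Gal\'e~\cite{BG08},~\cite{BG11}. They work
with Banach-Lie groups and a more general class of kernels, use the transfer
mapping $[(u,f)]\mapsto\rho(u)f$, and show that kernels are pull-backs from
the tautological bundle over a Grassmannian.

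Here we apply the transfer mapping first and compute afterwards. The fibers
become closed subspaces of $\Hc$, with orthogonal projections $P_t$. The
section attached to $h$ is $t\mapsto P_th$, and the kernel at $(s,t)$ is a
restriction of $P_s$. The theorem can be read off from these two formulas
(Theorem~\ref{main}). The only preparation is a topological observation
(Lemma~\ref{model}). No manifold structure, conditional expectation, or
general theory of kernels is involved, so the result holds for every state
and every unital sub-$C^*$-algebra. The identification of the fibers is not
new (see also Section~2 of~\cite{BG14}), and the injectivity step is that
of~\cite{BR07}. The simplification is that the rest of the apparatus can be
dropped.

There is a second main result in~\cite{BR07}, Theorem~5.8, which asserts that
the sections are holomorphic for certain states of finite $W^*$-algebras. We
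cannot prove it as stated, because it is false (Example~\ref{counter}). We
prove it in exactly the cases where it is true (Theorem~\ref{criterion}), and
show that its conclusions always hold over the same base with another fiber
(Theorem~\ref{repair}). That fiber comes from Neeb's theory of holomorphic
induction~\cite{Ne13}. We have not found the counterexample or the criterion
in the literature. Statements of~\cite{BR07} are quoted from its arXiv
version.

Section~2 describes the bundle and Section~3 proves the realization theorem.
Section~4, on which they do not depend, deals with holomorphy.

\section{Homogeneous bundles and fields of projections}

This section recalls the bundle of~\cite{BR07} and places it inside a trivial
bundle.

\begin{notation}\normalfont
The groups of invertible and of unitary elements of a unital $C^*$-algebra
$A$ are $\G_A$ and $\U_A$. Scalar products $(\cdot\mid\cdot)$ are linear in
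the first variable. We shall use that $\U_A$ spans $A$: a self-adjoint
contraction $x$ is the mean of the unitaries $x\pm\ie(\1-x^2)^{1/2}$.
\end{notation}

\begin{construction}\label{bundle}\normalfont
Let $\1\in B\subseteq A$ be $C^*$-algebras, $\rho\colon A\to\Bc(\Hc)$ a
unital $*$-representation, and $V\subseteq\Hc$ a closed $\rho(B)$-invariant
subspace. As $B^*=B$, the orthogonal projection $P$ onto $V$ commutes with
$\rho(B)$. Give the quotient topologies to
$$T=\U_A/\U_B\quad\mbox{and}\quad D_V=\U_A\times_{\U_B}V,$$
where $[(uv,f)]=[(u,\rho(v)f)]$ for $v\in\U_B$. Write $o=\1\U_B$. The fiber
of $D_V$ over $u\U_B$ is a Hilbert space through $f\mapsto[(u,f)]$. An
element $w\in\U_A$ acts on $D_V$ by $w\cdot[(u,f)]=[(wu,f)]$, and on sections
by $(w\cdot\sigma)(t)=w\cdot\sigma(w^{-1}t)$. For $t=u\U_B$ put
$$\Hc_t=\rho(u)V,\qquad P_t=\rho(u)P\rho(u)^{-1}.$$
Then $P_t$ is the orthogonal projection onto $\Hc_t$. It depends only on $t$,
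and is norm continuous in $t$.

The {\bfi GNS case} is the one where $\rho$ is the GNS representation of a
state $\varphi$, with cyclic vector $h_0$, and $V$ is
$\Hc_\varphi=\overline{\rho(B)h_0}$, the GNS space of $\varphi|_B$. Under the
hypotheses of~\cite{BR07}, $D_V$ is then the bundle denoted there by
$D_{\varphi,B}$.
\end{construction}

\begin{lemma}\label{model}
The mapping $[(u,f)]\mapsto(u\U_B,\rho(u)f)$ is a fiberwise unitary
homeomorphism of $D_V$ onto
$$D=\{(t,x)\in T\times\Hc\mid x\in\Hc_t\}.$$
It turns the action of $\U_A$ into $w\cdot(t,x)=(wt,\rho(w)x)$.
\end{lemma}

\begin{proof}
The mapping $(u,h)\mapsto(u,\rho(u)h)$ is a homeomorphism of $\U_A\times\Hc$,
and the coset mapping $\U_A\to T$ is open. Hence
$(u,h)\mapsto(u\U_B,\rho(u)h)$ is a continuous open surjection onto
$T\times\Hc$. The full preimage of $D$ is $\U_A\times V$, so the restriction
$\U_A\times V\to D$ is again continuous, open and onto. Its level sets are
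the classes $[(u,f)]$, so it induces a homeomorphism. The other claims are
visible in the formula.
\end{proof}

\begin{remark}\label{trivial}\normalfont
Local triviality needs no Lie theory either. Fix $t_0\in T$ and use the
familiar operator (see~\cite{Ka66})
$$S_t=P_tP_{t_0}+(\id-P_t)(\id-P_{t_0}).$$
It satisfies $S_tP_{t_0}=P_tS_t$ and $S_{t_0}=\id$. For $t$ near $t_0$ it is
therefore invertible and carries $\Hc_{t_0}$ onto $\Hc_t$. Thus
$(t,x)\mapsto(t,S_tx)$ trivializes $D$. These charts have norm continuous
transition functions, both among themselves and with the charts
$(t,f)\mapsto(t,\rho(u(t))f)$ that come, as in~\cite{BR07}, from local
sections $u(\cdot)$ of $\U_A\to T$.
\end{remark}

\section{Reproducing kernels and the realization operator}

We now come to the main theorem. In the GNS case the following two formulas
are those of Construction~5.1 in~\cite{BR07}.

\begin{construction}\label{kernel}\normalfont
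The {\bfi realization operator} $\iota$ and the {\bfi kernel} $K$ of $D_V$
are given, for $h\in\Hc$ and $f\in V$, by
\begin{align*}
\iota(h)(u\U_B)&=[(u,P\rho(u)^{-1}h)],\\
K(u_1\U_B,u_2\U_B)[(u_2,f)]&=[(u_1,P\rho(u_1^{-1}u_2)f)].
\end{align*}
We write $\ev_t(h)=\iota(h)(t)$. To say that $K$ is a {\bfi reproducing
kernel} means that it is norm continuous in local trivializations and that
$\sum_{j,l}(K(t_l,t_j)\xi_j\mid\xi_l)\ge0$ for all finite families of vectors
$\xi_j$ over points $t_j$. It {\bfi corresponds to} $\iota$ if
$K(s,t)=\ev_s\ev_t^*$ for all $s,t\in T$.
\end{construction}

The GNS case of the next statement is Theorem~5.4 in~\cite{BR07}, without the
assumption of a conditional expectation.

\begin{theorem}\label{main}
In the setting of Constructions \ref{bundle} and~\ref{kernel}:
\begin{itemize}
\item[{\rm(a)}] $\iota$ maps $\Hc$ linearly into the space $\Cc(T,D_V)$ of
continuous sections, and every $\ev_t$ is bounded.
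\item[{\rm(b)}] $K$ is a reproducing kernel and corresponds to $\iota$.
\item[{\rm(c)}] $\iota(\rho(w)h)=w\cdot\iota(h)$ for all $w\in\U_A$ and
$h\in\Hc$.
\item[{\rm(d)}] In the GNS case, $\iota$ is injective.
\end{itemize}
\end{theorem}

\begin{proof}
Identify $D_V$ with $D$ by Lemma~\ref{model}. The two definitions become
\begin{equation}\label{key}
\iota(h)(t)=P_th,\qquad K(s,t)=P_s|_{\Hc_t},
\end{equation}
so both are independent of representatives, and continuous because
$t\mapsto P_t$ is. The operator $\ev_t$ is the orthogonal projection
$\Hc\to\Hc_t$, which gives~(a). Its adjoint is the inclusion, so
$\ev_s\ev_t^*=K(s,t)$. Also
$\sum_{j,l}(P_{t_l}x_j\mid x_l)=\|\sum_jx_j\|^2$ for $x_j\in\Hc_{t_j}$, which
gives~(b). Assertion~(c) is the identity $P_t\rho(w)=\rho(w)P_{w^{-1}t}$.
For~(d), if $\iota(h)=0$ then $h\perp\rho(u)h_0$ for all $u\in\U_A$. These
vectors span the dense subspace $\rho(A)h_0$, so $h=0$.
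\end{proof}

\begin{remark}\normalfont
The Hilbert space of the kernel does not have to be constructed. By
\eqref{key},
\begin{equation}\label{sections}
K(\cdot,t)x=\iota(x)\quad\mbox{and}\quad(\iota(h)(t)\mid x)=(h\mid x)
\qquad(x\in\Hc_t,\ h\in\Hc).
\end{equation}
When $\iota$ is injective, transport the scalar product of $\Hc$ to
$\iota(\Hc)$. Then \eqref{sections} says that the sections $K(\cdot,t)x$ lie
in this Hilbert space and reproduce its evaluations, so they span a dense
subspace of it. By~(c), $\U_A$ acts on it unitarily.
\end{remark}

\section{Holomorphic sections on flag manifolds}

Let $M$ be a $W^*$-algebra with a faithful normal tracial state $\tau$. Let
$a\in M$ be positive, with finite spectrum and $\tau(a)=1$, and put
$\varphi=\tau(a\,\cdot\,)$. Since $\varphi(xy-yx)=\tau((ax-xa)y)$, the
centralizer $M^\varphi$ of $\varphi$ is the commutant of $a$ in $M$. For the
GNS case with $B=M^\varphi$, Theorem~5.8 in~\cite{BR07} makes three
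assertions: the bundle is holomorphic; the kernel is holomorphic, meaning
that all the sections $K(\cdot,t)x$ are; and all the sections $\iota(h)$ are
holomorphic. The first is true (Proposition~\ref{flag}). The other two can
fail.

\begin{example}\label{counter}\normalfont
Take $M=M_2(\CC)$ and $a={\rm diag}(\frac12,\frac32)$, so that $B$ is the
diagonal algebra. Let $\epsilon_1,\epsilon_2$ be the standard basis of
$\CC^2$. Then
$$\Hc=\CC^2\oplus\CC^2,\quad\rho(x)=x\oplus x,\quad
h_0=\bigl(\tfrac12\epsilon_1,\tfrac{\sqrt3}2\epsilon_2\bigr),\quad
\Hc_\varphi=\CC\epsilon_1\oplus\CC\epsilon_2.$$
The base $T$ is the sphere of lines $L=\CC u\epsilon_1$, and the fiber over
$L$ is $L\oplus L^\perp$. The line bundle $\Lambda^2D$ is topologically
trivial, because $L\otimes L^\perp\simeq\Lambda^2\CC^2$ canonically. By
\eqref{key}, its section
$$\iota(\epsilon_1,0)\wedge\iota(0,\epsilon_2)$$
is nonzero at $L=\CC\epsilon_1$ and zero at $L=\CC\epsilon_2$. On a compact
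connected Riemann surface, a holomorphic section of a line bundle of degree
zero vanishes either everywhere or nowhere. So no complex structures on $T$
and $D$ make $D$ a holomorphic bundle with both factors holomorphic. By
\eqref{sections}, both factors have the form $K(\cdot,o)x$.

The step that fails in~\cite{BR07} is the extension of the formula for
$\iota(h)$ from unitary to invertible elements $g$. The class
$[(g,P\rho(g)^{-1}h)]$ need not be constant on cosets of the triangular
group.
\end{example}

For the positive results we use one standard fact (\cite{Bo72}, Chapter~III,
\S1.6, Proposition~11, and \cite{Bo67}, 6.5.1). Let $S$ be a Lie subgroup,
with complemented Lie algebra, of a real or complex Banach-Lie group $G$.
Then $G\to G/S$ is an analytic principal bundle. Each analytic representation
$\pi$ of $S$ on a Banach space $V$ gives an analytic vector bundle
$G\times_SV$. Its analytic sections are $gS\mapsto[(g,F(g))]$, where
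$F\colon G\to V$ is analytic and $F(gq)=\pi(q)^{-1}F(g)$ for $q\in S$.

\begin{construction}\label{triangular}\normalfont
Let $e_1,\dots,e_n$ be mutually orthogonal nonzero projections with sum $\1$
in a $C^*$-algebra $A$. Put
$$E(x)=\sum_je_jxe_j,\qquad B=E(A),\qquad N=\sum_{j<k}e_jAe_k,
\qquad Q=\G_B+N,$$
and $N^*=\{y^*\mid y\in N\}$. Then $A=N^*\oplus B\oplus N$, the space $N$ is
a $B$-bimodule, and $N^n=0$. Hence $E$ is multiplicative on the Banach
algebra $B+N$, whose group of invertible elements is $Q$. This is a complex
Lie subgroup of $\G_A$ with complemented Lie algebra. Given $\rho$ and $V$ as
in Construction~\ref{bundle}, we let $q\in Q$ act on $V$ by $\rho(E(q))$.
\end{construction}

The next proof is the Gram-Schmidt process. It replaces the comparison theory
of projections in Proposition~2.7 of~\cite{BR07}. The factorization it
produces is known; see \cite{Pi88} and Section~3 of~\cite{BN10}.

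\begin{proposition}\label{flag}
The inclusion $\U_A\subseteq\G_A$ induces real analytic $\U_A$-equivariant
isomorphisms $T\simeq\G_A/Q$ and $D_V\simeq\G_A\times_QV$. In particular,
$D_V$ is a holomorphic vector bundle.
\end{proposition}

\begin{proof}
Starting from $g_0=g\in\G_A$, we construct $g_j\in gQ$ such that
$g_j^*g_je_k=e_k$ for $k\le j$. The element $c=g_{j-1}^*g_{j-1}$ is positive
and invertible, so $d=e_jce_j$ is positive and invertible in $e_jAe_j$. With
powers of $d$ taken in that algebra and $r=e_{j+1}+\cdots+e_n$, set
$$q=\1-e_j+d^{-1/2}-d^{-1}cr\in Q,\qquad g_j=g_{j-1}q.$$
For $k<j$ we have $qe_k=q^*e_k=ce_k=e_kc=e_k$. Hence $q^*cqe_k=e_k$, and
$$q^*cqe_j=q^*cd^{-1/2}=(\1-e_j-r)cd^{-1/2}+e_j=e_j.$$
Thus $u(g):=g_n$ is a unitary element of $gQ$. It is real analytic in $g$, by
the holomorphic functional calculus.

If $v\in\U_A\cap Q$, then $v$ and $v^*=v^{-1}$ both lie in $B+N$, so
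$v\in\U_B$. It follows that the two induced mappings have the well-defined
real analytic inverses $gQ\mapsto u(g)\U_B$ and
$[(g,f)]\mapsto[(u(g),\rho(E(u(g)^{-1}g))f)]$.
\end{proof}

The following choice of fiber is the one made in~\cite{Ne13} for positive
energy representations of Banach-Lie groups. In our setting the nilpotency of
$N$ allows a direct proof.

\begin{theorem}\label{repair}
In the setting of Construction~\ref{triangular}, let $\rho$ be any unital
$*$-representation of $A$ on $\Hc$, and let $V$ be
$$W=\{h\in\Hc\mid\rho(N^*)h=0\}.$$
Then $\iota$ satisfies {\rm(a)--(c)} of Theorem~\ref{main} and is injective.
The kernel $K$ and all the sections $\iota(h)$ are holomorphic.
\end{theorem}

\begin{proof}
The closed subspace $W$ is $\rho(B)$-invariant because $N^*B\subseteq N^*$,
so Theorem~\ref{main} applies. Taking adjoints in $\rho(N^*)P=0$ gives
$P\rho(N)=0$, whence $P\rho(q)=\rho(E(q))P$ for $q\in Q$. The holomorphic
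function $F(g)=P\rho(g^{-1})h$ on $\G_A$ therefore satisfies
$F(gq)=\rho(E(q))^{-1}F(g)$. It defines a holomorphic section, which is
$\iota(h)$. By \eqref{sections}, $K$ is holomorphic too.

By~(c), $\Ker\iota$ is invariant under $\rho(\U_A)$, hence under $\rho(A)$.
If it were nonzero, then $(N^*)^n=0$ would force it to contain a nonzero
vector $h$ annihilated by $\rho(N^*)$. But then $\iota(h)(o)=Ph=h\ne0$.
\end{proof}

It remains to decide when the original fiber $\Hc_\varphi$ can be kept.

\begin{theorem}\label{criterion}
Let $M,\tau,a,\varphi$ be as at the start of this section. Write the spectral
decomposition as $a=\sum_j\lambda_je_j$ with
$0\le\lambda_1<\cdots<\lambda_n$, and apply Construction~\ref{triangular}, so
that $B=M^\varphi$. In the GNS case the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $e_jMe_k=0$ whenever $j\ne k$ and $\lambda_j\lambda_k\ne0$.
\item[{\rm(ii)}] $\Hc_\varphi=W$.
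\item[{\rm(iii)}] Every $\iota(h)$ is holomorphic for the structure of
Proposition~\ref{flag}.
\item[{\rm(iv)}] $K$ is holomorphic for some complex structure on $T$ and
some holomorphic vector bundle structure on $D_{\Hc_\varphi}$, compatible
with their smooth structures.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For $j<k$, either $\lambda_j=0$ or $e_jMe_k=0$. Hence
$aN=0$, and $\|\rho(y^*)h_0\|^2=\tau(ayy^*)=0$ for $y\in N$. So $h_0\in W$,
$\Hc_\varphi\subseteq W$, and $\Hc_\varphi+\rho(N)h_0$ is dense in $\Hc$.
Since $W\perp\rho(N)h_0$, a vector of $W$ orthogonal to $\Hc_\varphi$ is
zero.

(ii)$\Rightarrow$(iii) follows from Theorem~\ref{repair}, and
(iii)$\Rightarrow$(iv) from \eqref{sections}.

(iv)$\Rightarrow$(i). The chart $Y\mapsto\exp(Y)\U_B$ identifies the tangent
space at $o$ with
$${\mathfrak m}=\{Y\in M\mid Y^*=-Y,\ E(Y)=0\}.$$
Let $J\colon{\mathfrak m}\to{\mathfrak m}$ be the complex structure. Fix
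$X\in{\mathfrak m}$ and put
$$Z=JX-\ie X\in M,\qquad h=\rho(Z^*)h_0.$$
The vector $h$ is a finite linear combination of vectors
$\rho(u)h_0\in\Hc_{u\U_B}$, so $\iota(h)$ is holomorphic by \eqref{sections}.
We have $\varphi\circ E=\varphi$, because $\tau$ is a trace and $a$ commutes
with each $e_j$. Hence $(\rho(b)h_0\mid h)=\varphi(Zb)=\varphi(E(Z)b)=0$ for
$b\in B$, and $\iota(h)$ vanishes at~$o$.

At a zero, the differential of a section is a mapping into the fiber that
does not depend on the trivialization. It is complex linear if the section is
holomorphic. As $\iota(h)(\exp(Y)\U_B)=[(\exp Y,P\rho(\exp(-Y))h)]$, the
differential here is $Y\mapsto-P\rho(Y)h$. Complex linearity gives
$P\rho(Z)h=0$, and therefore
$$0=(P\rho(Z)h\mid h_0)=\tau(aZZ^*).$$
Since $\tau$ is faithful, $a^{1/2}Z=0$. Thus $pZ=0$, where
$p=\sum_{\lambda_j\ne0}e_j$, and so $p(JX)p=\ie\,pXp$. The left side is
skew-adjoint and the right side is self-adjoint, so $pXp=0$. Finally, for
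$j,k$ as in~(i) and $y\in e_jMe_k$, take $X=y-y^*$ to get $y=e_jXe_k=0$.
\end{proof}

\begin{remark}\normalfont
If $M$ is a factor, condition~(i) says that $a$ is a multiple of a
projection. This covers the projective space in Example~5.7 of~\cite{BR07}.
If $\varphi$ is faithful, (i) says that $a$ is central, and then $T$ is a
point. In every case Theorem~\ref{repair} realizes the GNS representation
holomorphically over the same base. In Example~\ref{counter} it replaces
$L\oplus L^\perp$ by $L^\perp\oplus L^\perp$, the sum of two line bundles of
degree one. A general obstruction to holomorphy of kernels, in terms of
Griffiths positivity, is given in~\cite{BG15}.
\end{remark}

\end{document}
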